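\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\Ch}{\mathcal C}
\newcommand{\HH}{\mathbf H}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\qq}{\mathfrak q}
\title{Gaudin Algebras, Super and Shifted RSK, and Spin Calogero--Moser Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Brochier, Gordon and White showed that the RSK correspondence governs the degeneration of the spectrum of the inhomogeneous Gaudin algebras of $\gl_r$. We extend their theorem to the Howe dual pairs $(\gl_{r|r'},\gl_{n|n'})$ and $(\qq_r,\qq_n)$, in every weight. There it produces the super RSK correspondence and the shifted correspondence of Sagan and Worley. We also determine which sheets of the spectrum collide at every real parameter, however degenerate. The proof uses no crystals: bumping comes from the interlacing of eigenvalues. As an application we find the Calogero--Moser cells of the spin symmetric groups.
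\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $M=\C[x_1,\dots,x_r]^{\otimes n}$ be the Howe module of $\gl_r\times\gl_n$. The inhomogeneous Gaudin algebra $\A(z;q)$ is a commutative algebra of operators on $M$, depending on $z\in\C^n$ and $q\in\C^r$. For increasing real $z$ and $q$ it splits $M$ into eigenlines. These tend to monomials as $z\to\infty$, and to Gelfand--Tsetlin lines as $z$ and $q$ tend suitably to $0$. The main theorem of Brochier--Gordon--White \cite{BGW} says that the resulting map from matrices to pairs of tableaux is the Robinson--Schensted--Knuth correspondence.

\subsection{}
Polynomial Howe duality extends to two families of Lie superalgebras: pairs of general linear superalgebras, with any orderings of the even and odd basis vectors, and pairs $(\qq_r,\qq_n)$ of queer superalgebras. We call these the \emph{linear} and \emph{queer} cases. In Theorem \ref{main} we prove, for every weight space, that:
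\begin{itemize}
\item for all increasing positive parameters, the eigenspaces are indexed by the matrices of the super RSK correspondence in the linear case, and by reduced primed matrices in the queer case;
\item as $z\to\infty$, each eigenspace tends into the span of the monomials given by its matrix;
\item two eigenspaces merge at $z=0$ exactly when their insertion tableaux agree, and at $q=0$ exactly when their recording tableaux agree. These tableaux also give the Gelfand--Tsetlin limit. In the queer case they are those of Sagan and Worley.
\end{itemize}
The purely even linear case recovers the theorem of \cite{BGW}.

\subsection{}
The loci $z=0$ and $q=0$ are two among many degenerations. Theorem \ref{collide} treats all real ones. When groups of the $z_j$ and groups of the $q_a$ coincide, the collisions are generated by Knuth equivalence in the first groups and dual Knuth equivalence in the second, shifted where appropriate.

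\subsection{}
The argument of \cite{BGW} rests on the crystals of Halacheva--Kamnitzer--Rybnikov--Weekes \cite{HKRW}. Kamnitzer and Rybnikov \cite{KR} have since found the full real monodromy for every semisimple Lie algebra. These works do not cover superalgebras. For $\gl_{m|n}$, the spectrum at generic parameters is studied in \cite{MVY,CL}, and duality with $\gl_k$ in \cite{HM}. Stern \cite{St} gives a different spectral realisation of the ordinary Robinson--Schensted correspondence.

We define the Gaudin algebra as the image of the centre of a Cherednik algebra. This follows the description for $\gl_N$ by Mukhin--Tarasov--Varchenko \cite{MTV}; in the queer case we use Wang's algebra \cite{Wa}. In the linear case our lines are also eigenlines for the Berezinian algebra of \cite{CL} and its inhomogeneous version, see \ref{compare}. We do not prove that the two algebras coincide.

\subsection{}
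Our method is to let the products $z_jq_a$ pass from $\infty$ to $0$ one at a time. Each passage is a rank one perturbation of a Jucys--Murphy element. The interlacing of addable and removable boxes, familiar from Kerov's work \cite{Ke}, then forces Fomin's local rule \cite{Fo}. To separate queer eigenvalues at singular parameters we map the queer spectrum to a linear one of twice the rank. This is modelled on the doubling of words and tableaux \cite{Wo,Sa,Ha}, on its geometric form \cite{Pu}, and on the identity $\tau_{BKP}^2=\tau_{KP}$ of \cite{DJKM}.

\subsection{}
Sections 2 and 3 set up the combinatorics and the algebras, and Section 4 states the main theorems. They are proved in Sections 5--7. Section 8 gives the application to cells.

\section{Setup}

\subsection{Limits of eigenvalues}
A \emph{limit vector} of a varying subspace is a limit of unit vectors in it, along some sequence of parameters.

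\begin{lemma}\label{limit}
Let $B$ be a continuous matrix function on a space $X$, and $\beta$ a continuous choice of eigenvalue. Let $X_1\supseteq X_2\supseteq\cdots$ be non-empty connected subsets on which $B$ tends uniformly to a matrix $B_\infty$. Then $\beta$ tends uniformly to an eigenvalue of $B_\infty$.
\end{lemma}
\begin{proof}
For large $s$, the connected set $\beta(X_s)$ lies in a union of small disjoint discs about the eigenvalues of $B_\infty$.
\end{proof}

In particular, if $X$ is convex and $B$ extends continuously to part of its boundary, so does $\beta$.

\subsection{Symmetric groups and Sergeev algebras}\label{sergeev}
In the linear case let $\Gamma=\Gamma_N=\C\Sy_N$. In the queer case let $\Gamma=\mathrm{Cl}_N\rtimes\Sy_N$, where $\mathrm{Cl}_N$ has odd anticommuting generators with $c_j^2=1$. We declare the standard basis of $\Gamma$ orthonormal and put $d=\dim\Gamma/N!$. For $I\subseteq[1,N]$, let $\Gamma_I$ be the subalgebra on the indices in $I$. Let $s_{jk}$ denote a transposition and set
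\[
\bar s_{jk}=c_kc_js_{jk}\ \ (\text{$0$ in the linear case}),\qquad t_{jk}=s_{jk}+\bar s_{jk},\qquad J_j=\sum_{k<j}t_{jk}.
\]
A \emph{shape} is a Young diagram, shifted in the queer case. A box of content $c$ (column minus row) has the \emph{label} $c$ in the linear case, and the labels $\pm\sqrt{c(c+1)}$ in the queer case. The addable and removable boxes of a shape have pairwise different contents.

We use the following facts \cite{OV,N1,WW}. The algebra $\Gamma$ is a product of simple superalgebras $\Gamma e_\lambda$, one for each shape with $N$ boxes, and the idempotents $e_\lambda$ span its even centre. The element $J_N$ commutes with $\Gamma_{N-1}$. For $e_\mu\in\Gamma_{N-1}$, we have $e_\lambda e_\mu\ne0$ exactly when $\lambda$ is $\mu$ plus a box. The eigenvalues of $J_N$ on $e_\lambda e_\mu\Gamma$ are then the labels of that box.

\subsection{Insertion}\label{insertion}
We read $w\in\Sy_N$ as the word $w(1)\cdots w(N)$. In the linear case $P(w)$ and $Q(w)$ are its Robinson--Schensted tableaux \cite{Fu}. In the queer case they are its Sagan--Worley tableaux \cite{Sa,Wo}. Here one row-inserts into a shifted tableau until a diagonal entry is bumped, and from then on inserts into successive columns. The new entry of $Q$ is primed if column insertion occurred, and a primed entry takes the negative label of its box. This gives a bijection onto pairs of standard shifted tableaux of equal shape, with primes allowed off the diagonal of $Q$.

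Two words have the same $P$ exactly when they are linked by Knuth relations, together in the queer case with the exchange of the first two letters \cite{Sa}. For an interval $I$, let $w|_I$ be the factor of $w$ in the positions $I$, and $w|^I$ the subword of letters in $I$. Passing to $w|^I$ turns each of these relations into an equality or a relation of the same kind.

\subsection{}
Consider the subword of letters $\le a$ in $w(1)\cdots w(j)$, and let $\lambda(a,j)$ be the shape of its tableaux. Put $h(a,j)=+\infty$ if $w(j)>a$. Otherwise let $h(a,j)$ be the label of the last entry of its recording tableau. Fomin's rule \cite{Fo} takes the following form.

\begin{lemma}\label{rule}
If $w(j)\le a$ and $\lambda(a,j-1)=\lambda(a-1,j)=\mu$, then $h(a,j)$ is the largest label of an addable box of $\mu$ that is less than $h(a-1,j)$. In all other cases $h(a,j)=h(a-1,j)$.
\end{lemma}
\begin{proof}
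If $w(j)=a$, the letter goes to the end of the first row. If $w(j)<a$, the letter $a$ affects the insertion only if it is bumped, which happens exactly when $\lambda(a,j-1)=\lambda(a-1,j)$. It then goes to the end of the next row, or of the next column if we are in the queer case and $h(a-1,j)\le0$. Each time this gives the stated label.
\end{proof}

\section{Inhomogeneous Gaudin Algebras}

\subsection{Cherednik algebras}
Let $\HH=\HH_N$ be generated by $\Gamma$, commuting elements $x_1,\dots,x_N$ and commuting elements $y_1,\dots,y_N$. The group $\Sy_N$ permutes the indices, $c_j$ anticommutes with $x_j$ and commutes with the other variables, and
\[
[y_k,x_j]=-t_{jk}\quad(j\neq k),\qquad [y_j,x_j]=\sum_{k\ne j}t_{jk}.
\]
This is the rational Cherednik algebra at $t=0$, or the double affine Hecke--Clifford algebra. Let $W$ be the group of permutations of the $x_j$, signed in the queer case. By \cite{EG} and \cite[\S2]{Wa}, multiplication gives the PBW decomposition $\HH=\C[x]\otimes\Gamma\otimes\C[y]$, and the centre $Z$ contains $Z_0=\C[x]^W\otimes\C[y]^{\Sy_N}$. We grade $\HH$ by $\deg x_j=1$ and $\deg y_j=-1$.

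\subsection{}
A point $z$ (or $q$) is \emph{regular} if it has trivial stabiliser in $W$ (or $\Sy_N$). Localising to regular points, define
\[
p_j=y_j+\sum_{k\ne j}\bigl((x_j-x_k)^{-1}s_{jk}+(x_j+x_k)^{-1}\bar s_{jk}\bigr),\qquad
\xi_a=x_a+\sum_{b\ne a}t_{ab}(y_a-y_b)^{-1}.
\]
By the relations, $p_j$ commutes with $\C[x]$ and $\xi_a$ with $\C[y]$. They transform under $\Gamma$ like $y_j$ and $x_a$. Substitute into $[y_j,y_k]=[x_a,x_b]=0$ and keep the terms with trivial underlying permutation. This gives
\begin{equation}\label{comm}
[p_j,p_k]=0,\qquad [\xi_a,\xi_b]=4c_ac_b(y_a-y_b)^{-2}\quad(a\ne b),
\end{equation}
where the second bracket is $0$ in the linear case. By PBW, these relations present the two localisations.

Put $\eta_a=\xi_a$ in the linear case and $\eta_a=\xi_a^2$ in the queer case. Let $R_x=\C[x]_{\rm reg}[p]$ and $R_y=\C[y]_{\rm reg}[\eta]$. The centraliser of $\C[x]$ is $R_x$. That of $\C[y]$ is $R_y$ in the linear case. In the queer case it is a generically non-degenerate Clifford algebra over $R_y$, on the $2N$ generators $c_a$ and $\xi_ac_a$, and so has centre $R_y$. Hence
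\[
Z=\HH\cap R_x^W=\HH\cap R_y^{\Sy_N}.
\]

\begin{lemma}\label{central}
Every even central element of $\Gamma$ is the PBW constant term of an element of $Z$ of degree $0$.
\end{lemma}
\begin{proof}
Use the Dunkl--Cherednik elements $\vartheta_j=x_jy_j+J_j$ (compare \cite[\S2]{Wa}). Let $\pi=y_N\sigma$, where $\sigma(j)=j-1$ modulo $N$. The relations give $[\vartheta_1,\vartheta_j]=0$ and $\pi\vartheta_{j+1}=\vartheta_j\pi$, with indices modulo $N$. Since $\pi$ is not a zero divisor, the $\vartheta_j$ commute.

Also $\vartheta_{j+1}=s_{j,j+1}\vartheta_js_{j,j+1}+t_{j+1,j}$, so they satisfy the degenerate affine Hecke(--Clifford) relations. A symmetric polynomial $f$ in the $\vartheta_j$ (in their squares, in the queer case) therefore commutes with $\Gamma$ \cite{N1}. It commutes with $\pi$, hence with every $y_j$. It commutes with $x_1y_1$, hence with every $x_j$. Its constant term is the same polynomial in the $J_j$. These terms span the even centre, since a shape is determined by its contents.
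\end{proof}

\subsection{Definition}
For $z,q\in\C^N$, identify $\Gamma$ with $\C_z\otimes_{\C[x]}\HH\otimes_{\C[y]}\C_q$. The \emph{inhomogeneous Gaudin algebra} $\A(z;q)$ is the image of $Z$ in $\operatorname{End}\Gamma$. Each element of $Z$ acts by an even operator that is polynomial in $(z,q)$. It commutes with left multiplication by basis elements of $\Gamma$ fixing $z$, and with right multiplication by those fixing $q$. We have $\A(tz;q)=\A(z;tq)$ for $t\ne0$. The algebra is unchanged by adding a constant to all $q_a$, or in the linear case to all $z_j$.

Let $\Gamma[w]$ be $\C w^{-1}$ in the linear case and $\mathrm{Cl}_Nw^{-1}$ in the queer case. Let $\Pi_{aj}$ be the projection onto $\bigoplus_{w(j)=a}\Gamma[w]$, and put $D_j=\sum_aq_a\Pi_{aj}$. Left multiplication by $p_j$ and right multiplication by $\xi_a$ give the operators
\begin{equation}\label{ham}
H_j=D_j+\sum_{k\ne j}\Bigl(\frac{s_{jk}}{z_j-z_k}+\frac{\bar s_{jk}}{z_j+z_k}\Bigr),\qquad
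G_a=\sum_jz_j\kappa_j\Pi_{aj}+\sum_{b\ne a}\frac{t_{ab}^{\rm right}}{q_a-q_b}.
\end{equation}
Here $\kappa_j$ is $-1$ on basis vectors $c_{j_1}\cdots c_{j_s}w^{-1}$ involving $c_j$, and $1$ on the others. For real parameters these operators are Hermitian. In the queer case the $H_j$ are the Gaudin Hamiltonians of Nazarov's classical $r$-matrix \cite{N2}.

\subsection{Local central elements}
Let $I$ be an interval, and let $f=\sum x^\alpha\gamma_{\alpha\beta}y^\beta$ be central in $\HH_{|I|}$, whose indices we identify with $I$. Writing $f$ in terms of $x,p$ gives an element $f_I\in R_x$. Writing it in terms of $y,\eta$ gives $f^I\in R_y$. The \emph{cross terms} of $z$ are the numbers $(z_j-z_k)^{-1}$, and in the queer case $(z_j+z_k)^{-1}$, with $j\in I$ and $k\notin I$. Those of $q$ are the $(q_a-q_b)^{-1}$ with $a\in I$ and $b\notin I$.

\begin{lemma}\label{local}
Wherever the cross terms of $z$ are finite, left multiplication by $f_I$ lies in $\A(z;q)$ and equals
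\[
\textstyle\sum_{\alpha,\beta} z^\alpha(\gamma_{\alpha\beta}D^\beta+O_{\alpha\beta}).
\]
Here $O_{\alpha\beta}$ is an operator-valued homogeneous polynomial of degree $|\beta|$ in $q$ and the cross terms, and each of its monomials contains a cross term. The same holds for right multiplication by $f^I$, with $(z,\alpha)$ and $(q,\beta)$ exchanged and the diagonal part of $G_a$ in place of $D_j$.
\end{lemma}
\begin{proof}
By \eqref{comm}, $f_I=\sum x^\alpha\gamma_{\alpha\beta}y'^\beta$, where $y'_j$ is $y_j$ plus the summands of $p_j$ with $k\notin I$. Moving $y'_j$ past a function of $x$ produces its divided differences for reflections within $I$. These preserve the ring generated by the cross terms. Induction on $|\beta|$ gives the formula.

Let $\Delta(x)$ be a large even power of the product of the denominators of the cross terms. Then $\Delta f_I$ lies in $\HH$ and is fixed by the stabiliser of $z$. Choose $\psi\in\C[x]$ equal to $1$ at $z$ and to $0$ on the rest of $Wz$. The element $\sum_{g\in W}g(\psi\Delta f_I)$ is central and acts as a non-zero multiple of $f_I$. The proof for $f^I$ is the same.
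\end{proof}

In particular $H_j$ lies in $\A(z;q)$ wherever it is defined. So does $G_a$ in the linear case, and $G_a^2$ in the queer case.

\subsection{The sheets of the spectrum}

\begin{proposition}\label{simple}
For real regular $z$ and $q$, the algebra $\A(z;q)$ has $N!$ eigenspaces on $\Gamma$. They are orthogonal and of dimension $d$.
\end{proposition}
\begin{proof}
The algebra is generated by the commuting Hermitian operators $H_j$. A joint eigenspace with eigenvalue $p$ is isomorphic to $U\otimes_{\C[y]}\C_q$, where $U=\C_{z,p}\otimes_{R_x}(R_x\rtimes\Gamma)$ has dimension $dN!$. Symmetric polynomials in $y$ act on $U$ by scalars, necessarily their values at $q$. So $\C[y]$ acts through the functions on the free orbit $\Sy_Nq$. Its $N!$ eigenspaces are permuted transitively by $\Sy_N$, so each has dimension $d$.
\end{proof}

As $t\to\infty$ we have $H_j(tz,q)\to D_j$, and the joint eigenspaces of the $D_j$ are the $\Gamma[w]$. So there is a unique continuous labelling $\E_w(z,q)$ of the eigenspaces with $\E_w(tz,q)\to\Gamma[w]$. Let $\chi_w(z,q)$ be the character of $Z$ on $\E_w(z,q)$. Left and right multiplication by $\Sy_N$ show that this labelling is compatible with renumbering positions and letters.

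Let $\Ch$ be the chamber $z_1<\dots<z_N$, $q_1<\dots<q_N$, with also $z_1>0$ in the queer case. Every real parameter is conjugate to a point of $\overline\Ch$. By Lemma \ref{limit}, $\chi_w$ extends continuously to $\overline\Ch$. We write $\E_w(z,q)$ for its full eigenspace there. Passing to limits shows that $\Gamma$ is the orthogonal sum of the distinct $\E_w(z,q)$, and that
\[
\dim\E_w(z,q)=d\cdot\#\{w':\chi_{w'}(z,q)=\chi_w(z,q)\}.
\]
Limit vectors of $\E_w$ at a point of $\overline\Ch$ lie in $\E_w$ at that point. Hence the eigenvalues of $f_I$ and $f^I$ on $\E_w$ are continuous wherever they are defined.

Every character of $Z$ over $(z,q)\in\overline\Ch$ is some $\chi_w(z,q)$. Indeed, if $\mathfrak m$ is its kernel then $\HH/\mathfrak m\HH\ne0$ by Nakayama's lemma. On a non-zero module over this quotient, the eigenvalues of $x$ and of $y$ form the whole orbits of $z$ and of $q$. So $\C_z\otimes\HH/\mathfrak m\HH\otimes\C_q\ne0$.

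\subsection{}
A \emph{block} of $z$ or of $q$ is a maximal interval on which it is constant.

\begin{lemma}\label{infinity}
Let $(z,q)\in\overline\Ch$. As $t\to\infty$, the limit vectors of $\E_w(tz,q)$ lie in the sum of those $\Gamma[w']$ such that $\{q_{w'(j)}\}_{j\in I}=\{q_{w(j)}\}_{j\in I}$ as multisets, for every block $I$ of $z$.
\end{lemma}
\begin{proof}
Take $f=\sum y_j^m$. By Lemma \ref{local}, the operator $f_I$ is continuous in $(z,q,1/t)$ up to $t=\infty$, where it equals $\sum_{j\in I}D_j^m$. Its eigenvalue on $\E_w$ extends continuously by Lemma \ref{limit}. At $t=\infty$ this eigenvalue is $\sum_{j\in I}q_{w(j)}^m$ on $\Ch$, hence also at the given point. Now vary $m$.
\end{proof}

\section{Statement of Main Theorem}

\subsection{Notation}
In the linear case let $V$ and $V'$ be superspaces with ordered homogeneous bases of sizes $r$ and $n$. An index is even or odd according to its basis vector. Put $\g=\gl(V)$, $\g'=\gl(V')$ and $M=S(V\otimes V')$. In the queer case put $V=\C^{r|r}$, $\g=\qq_r$, $\g'=\qq_n$ and $M=S(V)^{\otimes n}$, and call all indices even. These are the Howe dualities of \cite[Ch.~5]{CW}. Let $\g_a\subseteq\g$ and $\g'_i\subseteq\g'$ be the subalgebras on the first $a$ and $i$ indices.

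Let $M_{k,l}$ be the space of $\g'$-weight $k$ and $\g$-weight $l$, where $|k|=|l|=N$. Cut $[1,N]$ into consecutive intervals $I_i$ of lengths $k_i$, and into consecutive intervals $B_a$ of lengths $l_a$. Let $\mathsf e_k$ be the product of the symmetrisers of the $I_i$ for even $i$ and their antisymmetrisers for odd $i$. Define $\mathsf e_l$ likewise. The weight $l$ part of $V^{\otimes N}$ is $\Gamma\mathsf e_l$, so $M_{k,l}=\mathsf e_k\Gamma\mathsf e_l$.

For $z\in\R^n$ and $q\in\R^r$, form $z^k,q^l\in\R^N$ by repeating $z_i$ on $I_i$ and $q_a$ on $B_a$. The Gaudin algebra $\A(z;q)$ of $M_{k,l}$ is the restriction of $\A(z^k;q^l)$. For increasing positive $z$ it contains the quadratic Hamiltonians $\sum_{j\in I_i}H_j$, by Lemma \ref{local}.

\subsection{Combinatorial description}\label{matrices}
Let $\mathrm{Mat}_{k,l}$ consist of the $r\times n$ matrices of non-negative integers with row sums $l$ and column sums $k$, with the following modifications. In the linear case we require $A_{ai}\le1$ when $a$ and $i$ have different parity. In the queer case each non-zero entry, other than the first in its row, may be primed.

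The \emph{standardisation} $w_A\in\Sy_N$ has $A_{ai}$ letters of $B_a$ in the positions $I_i$, and satisfies:
\begin{itemize}
\item $w_A|_{I_i}$ is increasing for even $i$ and decreasing for odd $i$;
\item in the linear case, $w_A|^{B_a}$ is increasing for even $a$ and decreasing for odd $a$;
\item in the queer case, each letter of $w_A|^{B_a}$ after the first is a new maximum or a new minimum, and $A_{ai}$ is primed exactly when such a new minimum occurs in $I_i$.
\end{itemize}
Thus the $w_A$ are precisely the permutations for which every $w|_{I_i}$ and $w|^{B_a}$ has the shape of a row (even index) or a column (odd index). Here the $w|_{I_i}$ are always inserted by the ordinary algorithm.

Put $P(A)=P(w_A)$ and $Q(A)=Q(w_A)$. This is the standardised form of the super RSK correspondence \cite{Mu}, or of the Sagan--Worley correspondence \cite{Sa,Wo}. The latter also allows a prime on the first non-zero entry of each of the $\ell$ non-zero rows. Standardisation forgets these $2^\ell$ choices, and they reappear below as a dimension. Let $P(A)|_a$ be the part of $P(A)$ with entries in $B_1\cup\dots\cup B_a$, and define $Q(A)|_i$ similarly.

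\subsection{Main result}
Write $\chi_A(z,q)=\chi_{w_A}(z^k,q^l)$ and $\E_A(z,q)=\E_{w_A}(z^k,q^l)\cap M_{k,l}$.

\begin{theorem}\label{main}
Let $0<z_1<\dots<z_n$ and $0<q_1<\dots<q_r$.
\begin{enumerate}
\item The map $A\mapsto\E_A(z,q)$ is a bijection from $\mathrm{Mat}_{k,l}$ to the eigenspaces of $\A(z;q)$ on $M_{k,l}$. These have dimension $1$ in the linear case and $2^\ell$ in the queer case. Moreover, $\chi_w(z^k,q^l)=\chi_A(z,q)$ only for $w=w_A$.
\item As $t\to\infty$, the limit vectors of $\E_A(tz,q)$ lie in the span of the monomials with exponent matrix $A$, primes being ignored.
\item We have $\chi_A(0,q)=\chi_{A'}(0,q)$ if and only if $P(A)=P(A')$. We have $\chi_A(z,0)=\chi_{A'}(z,0)$ if and only if $Q(A)=Q(A')$.
\item If $z_nq_r\to0$ and all $q_a/q_{a+1}\to0$, then for every $a$ the limit vectors of $\E_A$ lie in the $\g_a$-isotypic component given by the shape of $P(A)|_a$. Here $z=0$ is allowed. The same holds for $\g'_i$ and $Q(A)|_i$, with $z$ and $q$ exchanged.
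\end{enumerate}
\end{theorem}

By (1), the matrix of an eigenspace, primes included, is intrinsic. One splits the repeated parameters, follows the unique sheet to infinity, and reads off $w_A$.

\subsection{}\label{compare}
In the linear case the quadratic Hamiltonians have simple spectrum for generic parameters, since their eigenvalues at infinity are $\sum_aq_aA_{ai}$. By continuity, the $\E_A$ are eigenlines of every continuous family of operators commuting with them. This applies to the generators of the algebras in \cite{BGW}. Positivity of the parameters can be arranged by translation. So parts (2) and (4), with all indices even, give the main theorem of \cite{BGW}, up to the naming of the two tableaux.

\subsection{All real degenerations}\label{convention}
Let $(z,q)\in\overline\Ch$. In the queer case we use ordinary insertion, and the algebra $\C\Sy_I$, on each block $I$ of $z$ where $z>0$. We use shifted insertion, and $\Gamma_I$, on the block where $z=0$ and on all blocks of $q$. In the linear case all insertion is ordinary.

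\begin{theorem}\label{collide}
We have $\chi_w(z,q)=\chi_{w'}(z,q)$ if and only if $w$ and $w'$ are linked by a sequence of the following moves:
\begin{enumerate}
\item[(a)] for a block $I$ of $z$, rearrange $w|_I$ without changing $P(w|_I)$;
\item[(b)] for a block $I$ of $q$, rearrange $w|^I$ without changing $Q(w|^I)$.
\end{enumerate}
\end{theorem}

\section{Growth diagrams from Gaudin Hamiltonians}

\subsection{}
Fix $0\le b,k\le N$. For $C\subseteq[1,k]$, the sum of the $\Gamma[w]$ with $\{j\le k:w(j)\le b\}=C$ is a left $\Gamma_C$-module. Let $\Gamma^{b,k}_\lambda$ be the sum over $C$ of the $\lambda$-isotypic components of these modules. For $\gamma\in\Gamma[w]$ we have $e_\lambda^C\gamma=\gamma e_\lambda^{w(C)}$, where superscripts give the indices. So the same space is obtained by fixing the set of letters and using the right action.

Fix the signs of all $z_j$ and $q_a$. Let $F\subseteq[1,N]^2$ be a Young diagram, with rows indexed by $a$ and columns by $j$. The \emph{limit $F$} is
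\[
z_j/z_{j+1}\to0,\qquad q_a/q_{a+1}\to0,\qquad
|z_jq_a|\to\begin{cases}0&(a,j)\in F,\\ \infty&(a,j)\notin F.\end{cases}
\]
The boundary of $F$ is a lattice path from $(N,0)$ to $(0,N)$. It joins $(b,k-1)$ to $(b,k)$ if column $k$ has length $b$, and $(b,k)$ to $(b-1,k)$ if row $b$ has length $k$.

\begin{theorem}\label{growth}
In the limit $F$, the eigenvalues on $\E_w$ of $z_kH_k$ and of $q_bG_b$ (squared, in the queer case) have limits $h_k$ and $g_b$ in $\R\cup\{\infty\}$. Let $(b,k)$ be a boundary point with $z_jq_a>0$ for all $a\le b$ and $j\le k$. Then the limit vectors of $\E_w$ lie in $\Gamma^{b,k}_{\lambda(b,k)}$. If $(b,k-1)$ is also a boundary point, then $h_k=h(b,k)$.
\end{theorem}

\begin{proof}
Let $(a,j)$ be a cell that can be added to $F$. For $u\in[0,\infty]$, define the limit $(F,u)$ by requiring $|z_jq_a|\to u$ at this cell instead. The values $u=\infty$ and $u=0$ give the limits $F$ and $F\cup\{(a,j)\}$. All these limits are taken through sets that are convex in $\log|z_k|$ and $\log|q_b|$. They are non-empty, as one sees by interleaving the $\log|z_k|$ and $-\log|q_b|$ according to the boundary path.

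\emph{Step 1: limits of the operators.} By \eqref{ham},
\[
\textstyle z_kH_k=\sum_bz_kq_b\Pi_{bk}+J_k+o(1).
\]
Let $\Pi$ be the sum of the $\Pi_{bk}$ whose coefficients stay bounded. By block inversion, the resolvent $(z_kH_k-\sqrt{-1})^{-1}$ converges. Its limit is zero on $\ker\Pi$, and on $\operatorname{im}\Pi$ it is the resolvent of $\lim\Pi z_kH_k\Pi$. By Lemma \ref{limit}, $h_k$ exists for each $u$, and it is therefore continuous in $u$. A limit vector $v$ lies in $\ker\Pi$ if $h_k=\infty$. Otherwise it is an $h_k$-eigenvector of the compressed operator on $\operatorname{im}\Pi$.

Suppose $k\neq j$ or $u\in\{0,\infty\}$. On the summand indexed by $C\ni k$, the compressed operator is then the last Jucys--Murphy element of $\Gamma_C$. The same analysis applies to $q_bG_b$ and the right action. In the queer case one applies Lemma \ref{limit} to the product of its resolvent and the adjoint resolvent.

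\emph{Step 2: shapes along the boundary.} Suppose that $v$ has a definite shape at one end of a boundary edge. By \ref{sergeev} it has a definite shape at the other end, determined by the first shape and by $h_k$ or $g_b$. The value $\infty$ leaves the shape unchanged, and a finite value specifies the box added or removed. The shapes at $(N,0)$ and $(0,N)$ are empty.

For $k\ne j$ and $b\ne a$, the functions $h_k$ and $g_b$ of $u$ take finitely many values, so they are constant. Walking in from both ends, we see that the shapes at all boundary points other than the corner do not depend on $u$ or $v$. In particular
\[
v\in\Gamma_\mu^{a,j-1}\cap\Gamma_\nu^{a-1,j}
\]
for fixed shapes $\mu$ and $\nu$. Write $h(u)=h_j$. By induction on $|F|$, it remains to show that $h(0)$ is obtained from $h(\infty)$ by Lemma \ref{rule}, when $z_jq_a>0$.

\emph{Step 3: the cases without bumping.} The eigenvalue of $z_jH_j$ lies in a window of bounded width about some $z_jq_b$. If $|z_jq_b|$ is large, that window is disjoint from the others, and it stays so on replacing $z$ by $tz$ with $t\ge1$. Letting $t\to\infty$ shows that the eigenvalue lies in such a window exactly when $b=w(j)$. So $h\equiv\infty$ if $w(j)>a$.

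Now let $w(j)\le a$. For $u<\infty$, the value $h(u)$ is finite and
\begin{equation}\label{eigen}
(uE+J)v=h(u)v,\qquad E=\Pi_{aj},\quad J=\Pi J_j\Pi .
\end{equation}
The projection $E$ preserves both $\Gamma_\mu^{a,j-1}$ and $\Gamma_\nu^{a-1,j}$, and on its image the two decompositions by shape coincide. If $\mu\ne\nu$, it follows that $Ev=0$. Then $h(u)$ is an eigenvalue of $J$, so it is constant.

\emph{Step 4: bumping.} Let $\mu=\nu$, and work in $\Gamma_\mu^{a,j-1}\cap\operatorname{im}\Pi$. The eigenvalues of $J$ there lie in the set $X$ of labels of addable boxes of $\mu$. On the summand $C$, the spectral projection for $x\in X$ is left multiplication by a non-zero even self-adjoint idempotent $\varepsilon_x\in e_\mu\Gamma_C$. It commutes with $\Gamma_{C\setminus j}$.

Only permutations fixing $j$ contribute to $E\varepsilon_xE$. So $E\varepsilon_xE=(\alpha+\beta c_j)E$ with $\alpha,\beta\in e_\mu\Gamma_{C\setminus j}$, the second term being absent in the linear case. The odd element $\beta$ anticommutes with all odd elements of $\Gamma_{C\setminus j}$. Thus $\beta\beta^*=-\beta^*\beta$, and $\beta=0$. The element $\alpha$ is even and central, so $\alpha=m_xe_\mu$. Comparing coefficients of $1$ gives $m_x=\|\varepsilon_x\|^2/\|e_\mu\|^2>0$, independently of $C$.

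If $0<u<\infty$ and $h(u)\notin X$, then \eqref{eigen} gives $v=u(h(u)-J)^{-1}Ev$. So $Ev\ne0$ and
\begin{equation}\label{secular}
\sum_{x\in X}\frac{m_x}{h(u)-x}=\frac1u .
\end{equation}
The value $h(\infty)$ is $\infty$ or the label of a removable box of $\mu$, so \eqref{secular} holds for large $u$. Its left side is unbounded near $X$, so $h(u)$ cannot reach $X$ at any $u>0$. Hence $h(u)$ stays in one component of $\R\setminus X$. If $h(\infty)=\infty$, this is the rightmost component, since $1/u>0$. As $u\to0$ the left side of \eqref{secular} tends to $+\infty$, so $h(u)$ tends to the left endpoint of its component. This is the rule of Lemma \ref{rule}.
\end{proof}

\subsection{}
We now drop most of the conditions on ratios.

\begin{proposition}\label{shape}
Let $I$ be an interval. Let $(z,q)\in\overline\Ch$ vary with $q\ge0$ on $I$, $q<0$ before $I$, $q>0$ after $I$, and
\[
\epsilon=\max_{a\in I}q_a\cdot\Bigl(\max_j|z_j|+\max_{b\notin I}|q_b|^{-1}\Bigr)\to0.
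\]
Then the limit vectors of $\E_w$ lie in the right $\Gamma_I$-isotypic component given by the shape of $w|^I$. The same holds with $z$ and $q$ exchanged, for the left action and $w|_I$.
\end{proposition}
\begin{proof}
By Lemma \ref{central}, choose $f$ of degree $0$ with constant term $\gamma=\sum n_\lambda e_\lambda$, the $n_\lambda$ being distinct. By Lemma \ref{local}, $f^I=\gamma+O(\epsilon)$. The sets $\{\epsilon<\epsilon_0\}$, for small $\epsilon_0$, are connected: scale $q|_I$ to zero and then use convexity. So the eigenvalue of $f^I$ on $\E_w$ tends to a single $n_\lambda$.

To find $\lambda$, renumber the letters so that $I$ comes first, followed by the larger letters in increasing order and the smaller ones in decreasing order. Now apply Theorem \ref{growth} at the point $(|I|,N)$, with $z>0$ and $F$ the full square. For positions, take $q>0$ and the point $(N,|I|)$.
\end{proof}

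Translating a block to $0$, we obtain the following.

\begin{corollary}\label{isotypic}
For each block $I$ of $q$, the right $\Gamma_I$-module $\E_w(z,q)$ is isotypic of the shape of $w|^I$. The analogous statement holds for each block of $z$ in the linear case, and for the zero block of $z$ in the queer case.
\end{corollary}

\begin{lemma}\label{corner}
There is a point $(z,q)\in\Ch$ such that $Q(w)=Q(w')$ implies $\chi_w(z,0)=\chi_{w'}(z,0)$, and $P(w)=P(w')$ implies $\chi_w(0,q)=\chi_{w'}(0,q)$.
\end{lemma}
\begin{proof}
Take positive $(z,q)$ far along the limit given by the full square. The points $(tz,q)$ and $(z,tq)$, for $0<t\le1$, are as far along. By Theorem \ref{growth} and Step 2 of its proof, $\chi_w(z,0)$ determines $Q(w)$ and $\chi_w(0,q)$ determines $P(w)$.

A subsequential limit of the spaces $\E_w(tz,q)=\E_w(z,tq)$ as $t\to0$ gives $\Gamma=\bigoplus L_w$, with $L_w\subseteq\E_w(z,0)\cap\E_w(0,q)$. Suppose $Q(w)=Q(w')$. The graded right ideal $\E_w(z,0)$ and the graded left ideal $\E_{w'}(0,q)$ lie in the same simple factor of $\Gamma$. So their intersection is non-zero, and it contains some $L_{w''}$. Then $Q(w'')=Q(w)$ and $P(w'')=P(w')$, whence $w''=w'$ and $\chi_{w'}(z,0)=\chi_w(z,0)$. The other implication is symmetric.
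\end{proof}

\section{Doubling}

\subsection{The linear case}
The next argument uses the treatment of Verma modules in \cite{Go,Be2}.

\begin{proposition}\label{irred}
In the linear case, each $\E_w(z,q)$ is an irreducible bimodule for the stabilisers of $z$ and $q$.
\end{proposition}
\begin{proof}
By \cite{EG}, for every maximal ideal $\mathfrak m\subset Z$ we have $\HH/\mathfrak m\HH=\operatorname{End}U$ with $\dim U=N!$. So $\E_w\cong(U/(x-z)U)\otimes(U^q)^*$, where $U^q$ is the $q$-eigenspace of $y$. There is an anti-involution exchanging $x$ and $y$, so it suffices to show that $U^q$ is irreducible.

By \cite[Theorem 3.2]{BE} (see \cite{Be1} for $t=0$), the generalised $q$-eigenspace is a module over $\bigotimes_I\HH_{|I|}$, where $I$ runs over the blocks of $q$, with the given action of $y$ and of the stabiliser. Its dimension is $\prod|I|!$, so it is a tensor product of simple modules. After translation we may therefore assume that $q=0$.

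Central elements of degree $0$ act on $U^0$ by their constant terms. By Lemma \ref{central}, $U^0$ is isotypic, say of type $\lambda$. Its multiplicity is $\dim\operatorname{Hom}_\HH(\Delta,U)$, where $\Delta=\C[x]\otimes\lambda$ is the Verma module. The image of $Z$ in $\operatorname{End}\Delta$ is non-negatively graded, with $\C$ in degree $0$. Let $\mathfrak m_0$ be the corresponding graded maximal ideal of $Z$. The module $\Delta/\mathfrak m_0\Delta$ is semisimple. Its endomorphism ring is non-negatively graded with $\C$ in degree $0$, hence local, so it is simple. By the graded Nakayama lemma, $\Delta$ has $N!$ generators over $Z$. Thus $\dim\Delta/\mathfrak m\Delta\le N!$, and the multiplicity is $1$.
\end{proof}

\subsection{}
For the rest of this section $Z$ and $R_x$ refer to the queer case. Let $\widetilde Z\subset\widetilde R_x$ be their linear analogues of rank $2N$, with indices $-N<\dots<-1<1<\dots<N$. Put $x_{-j}=-x_j$ and $p_{-j}=p_j$, and define
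\[
\delta:\widetilde R_x\to R_x,\qquad \tilde x_\alpha\mapsto x_\alpha,\qquad\tilde p_\alpha\mapsto p_\alpha+\frac1{2x_\alpha}.
\]

\begin{proposition}\label{double}
We have $\delta\prod_\alpha(\tilde y_\alpha-\zeta)=\prod_j(y_j-\zeta)^2$ for all $\zeta\in\C$, and $\delta(\widetilde Z)\subseteq Z$.
\end{proposition}
\begin{proof}
We start with a criterion, valid in both cases. Let $f\in R_x^W$. Suppose that, for each regular $q$, its eigenvalues stay bounded as $z$ tends to a general point of any wall of its chamber. Then $f\in Z$. To see this, write $f=\sum\phi_{\gamma\beta}(x)\gamma y^\beta$. Its operator is normal, hence bounded, and sends $1$ to $\sum\phi_{\gamma\beta}(z)q^\beta\gamma$. So the $\phi_{\gamma\beta}$ have no poles on these walls, and by $W$-invariance they have no poles at all.

Let $\widetilde Y$ be the Calogero--Moser matrix, with diagonal entries $\tilde p_\alpha$ and other entries $(\tilde x_\alpha-\tilde x_\beta)^{-1}$. Put $Y=\delta\widetilde Y$. The matrix $S_{\alpha\beta}=2x_\alpha Y_{\alpha,-\beta}-1$ is skew-symmetric, since
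\[
S_{\alpha,-\alpha}=2x_\alpha p_\alpha,\qquad S_{\alpha\beta}=\frac{x_\alpha-x_\beta}{x_\alpha+x_\beta}\quad(\beta\ne-\alpha).
\]
Adding $1$ to every entry of a skew matrix of even size does not change its determinant. Hence $\det Y=\Phi^2$, where $\Phi=\pm\operatorname{Pf}(S)/\prod2x_j$ has leading term $p_1\cdots p_N$. Its square and leading term are $W$-invariant, so $\Phi$ is too. We check the criterion for $\Phi$.

At $x_1=0$ the rows $\pm1$ of $S$ coincide, so $\Phi$ has no pole there. Nor do the $H_j$.

Now let $\epsilon=z_{j+1}-z_j\to0$ and put $s=s_{j,j+1}$. The operator $H_j+H_{j+1}$ and the other $H_k$ are bounded. Also $H_{j+1}-H_j=2s/\epsilon+B$, with $B$ bounded and $sB+Bs=O(\epsilon)$. Its square is $4/\epsilon^2+O(1)$, so its eigenvalues are $\pm2/\epsilon+O(\epsilon)$. Evaluate $Y$ at a joint eigenvalue. For each of the two colliding pairs $(\alpha,\beta)$, pass to the basis vectors $e_\alpha\pm e_\beta$. The corresponding diagonal block of $Y$ becomes
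\[
\begin{pmatrix}m&\epsilon^{-1}-b\\-\epsilon^{-1}-b&m\end{pmatrix},\qquad m=O(1),\quad b=\pm\epsilon^{-1}+O(\epsilon).
\]
Any entry outside these blocks is $O(\epsilon^i)$, where $i$ of its two indices are of the form $e_\alpha-e_\beta$. Rescaling each such vector by $\epsilon$ or $\epsilon^{-1}$ makes $Y$ bounded. So $\det Y$ is bounded, and $\Phi\in Z$.

The element $\Phi-y_1\cdots y_N\in\HH$ has degree $-N$, and degree less than $N$ in $y$. By PBW it vanishes. The same argument, with one colliding pair, gives the known identity $\det\widetilde Y=\prod\tilde y_\alpha$. Translating $y$ proves the first claim.

It follows that $\delta(\widetilde Z_0)\subseteq Z_0$. Every $f\in\widetilde Z$ is integral over $\widetilde Z_0$, so $\delta f\in R_x^W$ has locally bounded eigenvalues. The criterion gives $\delta f\in Z$.
\end{proof}

\subsection{}
Put $\tilde z=(-z_N,\dots,-z_1,z_1,\dots,z_N)$ and $\tilde q=(q_1,q_1,\dots,q_N,q_N)$. Let $\tilde w\in\Sy_{2N}$ be the word $w(N)\cdots w(1)w(1)\cdots w(N)$, with the first copy of each letter $a$ replaced by $2a-1$ and the second by $2a$.

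\begin{proposition}\label{sheets}
On $\overline\Ch$ we have $\chi_w(z,q)\circ\delta=\chi_{\tilde w}(\tilde z,\tilde q)$.
\end{proposition}
\begin{proof}
By continuity we may work on $\Ch$. The left side lies over $(\tilde z,\tilde q)$, so it equals some $\chi_{w'}(\tilde z,\tilde q)$. The stabiliser of $\tilde q$ is abelian, so $w'$ is unique by Proposition \ref{irred}. It is therefore constant on $\Ch$.

Let $v_t\in\E_{w'}(t\tilde z,\tilde q)$ be unit vectors tending to $v$ along a sequence $t\to\infty$. By the definition of $\delta$, the eigenvalues of $\widetilde H_{\pm j}$ on $v_t$ tend to $q_{w(j)}$. So $v$ is supported on permutations with the letters $2w(j)-1$ and $2w(j)$ in the positions $\pm j$. By Lemma \ref{infinity}, $w'$ is one of these.

Next, $\delta(\sum\tilde x_\alpha\tilde p_\alpha)=N$. This says that $(t\sum\tilde z_\alpha\widetilde D_\alpha+\Omega)v_t=Nv_t$, where $\Omega$ is the sum of all transpositions. The first operator kills $v$, so pairing with $v$ and taking the limit gives $\langle v,\Omega v\rangle=N$. Only the $N$ transpositions $s_{j,-j}$ contribute, so they all fix $v$. They act on $v$ as the right multiplications by the $s_{2a-1,2a}$. By Corollary \ref{isotypic}, $2a-1$ precedes $2a$ in $w'$. Hence $w'=\tilde w$.
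\end{proof}

\section{RSK from Inhomogeneous Gaudin Algebras}

We prove the results of this section first in the linear case. We may then use them in the queer case.

\subsection{}
Fix $(z,q)\in\overline\Ch$, with the conventions of \ref{convention}. The \emph{symbols} of $w$ are the tableaux $Q(w|_I)$ for the blocks of $z$, and $P(w|^I)$ for the blocks of $q$.

\begin{lemma}\label{adapted}
There is an orthogonal decomposition $\Gamma=\bigoplus_wL_w$, with $L_w\subseteq\E_w(z,q)$ of dimension $d$, such that the Jucys--Murphy elements of each block act on $L_w$ by the labels of the corresponding symbol. For blocks of $q$ in the queer case, this is asserted only for their squares.
\end{lemma}
\begin{proof}
We induct on the codimension of the face containing $(z,q)$. Choose a block $I=[i,m]$ that has more than one element or is the queer zero block, and increase its last coordinate slightly. Take decompositions at these nearby points and pass to a subsequential limit. Only the last Jucys--Murphy element of $I$ remains to be checked. For blocks of $q$, and for all blocks in the linear case, its eigenvalue is given by Corollary \ref{isotypic}, applied to $I$ at the limit and to $I\setminus m$ nearby.

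For the queer zero block, $z_mH_m$ tends to $J_m$ whenever $z_{m-1}/z_m$, $z_m/z_{m+1}$ and $z_mq$ tend to $0$. This limit is taken through connected sets and includes the limit given by the full square. By Lemma \ref{limit} and Theorem \ref{growth}, the eigenvalue tends to $h(N,m)$, as required.

For a queer block with $z>0$, the operator $(z_m-z_i)H_m$ at the nearby points tends to the last Jucys--Murphy element of $\C\Sy_I$. By Proposition \ref{sheets}, its eigenvalue differs by $(z_m-z_i)/2z_m\to0$ from that of $(z_m-z_i)\widetilde H_m$ on $\E_{\tilde w}$. By Corollary \ref{isotypic}, the latter tends to the last label of $Q(\tilde w|_I)=Q(w|_I)$.
\end{proof}

\subsection{}
Call $\{w':\chi_{w'}(z,q)=\chi_w(z,q)\}$ the \emph{class} of $w$.

\begin{proposition}\label{classes}
The shapes of the symbols are constant on a class. Taking symbols is a bijection from the class to the set of all tuples of tableaux of these shapes. The classes are constant along each open face of $\overline\Ch$.
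\end{proposition}
\begin{proof}
The first claim follows from Corollary \ref{isotypic}, applied to $\tilde w$ for queer blocks with $z>0$. By Lemma \ref{adapted}, $\E_w$ is then a graded module over one simple factor of each block algebra. Every tuple of tableaux of the given shapes therefore occurs as a joint eigenvalue of the Jucys--Murphy elements on $\E_w$. Since $\E_w$ is the sum of the $L_{w'}$ over the class, taking symbols is surjective. In the linear case it is bijective, by Proposition \ref{irred} and a dimension count.

In the queer case, suppose that $w$ and $w'$ have the same class and symbols. Then $\tilde w$ and $\tilde w'$ have the same class, and it suffices to show that they have the same symbols. For a block $I$ with $z>0$ this is clear. For the block $-I$, the recording tableau of a reversed word is determined by that of the word, through evacuation and transposition \cite[Appendix A]{Fu}.

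For the remaining blocks, doubling commutes with restriction. So we need that equality of the shifted $Q$-tableaux (or $P$-tableaux) of two permutations $\omega,\omega'$ implies the same for the ordinary tableaux of $\tilde\omega,\tilde\omega'$. By Lemma \ref{corner} and Proposition \ref{sheets}, $\chi_{\tilde\omega}=\chi_{\tilde\omega'}$ at a point $(\tilde z',0)$ (or $(0,\tilde q')$), with $z',q'$ regular. Now apply the linear case of Theorem \ref{collide}, noting that blocks of size at most two admit no moves.

Finally, the size of the class of $w$ is now known to be constant on each face. By continuity, classes can only shrink at nearby points. So they are locally constant on the face, which is connected.
\end{proof}

\subsection{Proof of Theorem \ref{collide}}
First consider a face on which just one block $I$ is collapsed. We show that two elements $w,w'$ of a class differ by a single move. Since classes are constant on the face, Lemma \ref{infinity} shows that $w'$ arises from $w$ by rearranging $w|_I$, or $w|^I$.

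Suppose that $I$ is a block of $q$. Translate it to $0$ and renumber the letters as in Proposition \ref{shape}. Take $z>0$, and let $F$ consist of the first $|I|$ rows. Scaling $q|_I$ towards zero keeps a point far along the limit $F$, and leads to a point of our face. So $w$ and $w'$ have the same limits $h_k$. By Theorem \ref{growth}, the finite ones are the labels of $Q(w|^I)$.

Suppose that $I$ is a block of $z$ in the linear case, or the queer zero block. Use the first $|I|$ columns in the same way. The limits $g_b$ agree, and they determine the shapes $\lambda(b,|I|)$, hence $P(w|_I)$. For a queer block with $z>0$, the linear case applied to $\tilde w$ and $\tilde w'$ gives $P(w|_I)=P(w'|_I)$.

Thus each class lies in an orbit of moves. Insertion is bijective, so by Proposition \ref{classes} the two sets have the same size, and they are equal.

Now let $(z,q)$ be arbitrary. For each of its blocks it lies in the closure of the face just considered, so all moves preserve $\chi_w(z,q)$. Conversely, let $w$ and $w'$ be in one class. Their symbols have the same shapes. Using moves (b), we can give $w$ the symbols of $w'$ on the blocks of $q$. Using moves (a), we can then do so on the blocks of $z$. By \ref{insertion}, this does not disturb the symbols already arranged. The result is $w'$, by Proposition \ref{classes}. \qed

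\subsection{Proof of Theorem \ref{main}}
(1) The space $\E_w(z^k,q^l)$ is isotypic for every block. It meets $\mathsf e_k\Gamma\mathsf e_l$ exactly when its shapes are the rows and columns prescribed in \ref{matrices}, that is, when $w$ is some $w_A$. Each of these shapes has just one standard tableau. By Proposition \ref{classes}, the class of $w_A$ is a singleton, so $\dim\E_{w_A}=d$. This settles the linear case.

In the queer case, $\E_{w_A}\subseteq\mathsf e_k\Gamma$ is a graded right module of dimension $2^N$ over the simple factor of $\Gamma_l=\bigotimes\Gamma_{B_a}$ that contains $\mathsf e_l$. So is $\mathsf e_l\Gamma_l\cong\mathrm{Cl}_N$. Hence $\E_A$ has the same dimension as the invariants of $\prod\Sy_{B_a}$ in $\mathrm{Cl}_N$, namely $2^\ell$.

(2) This is Lemma \ref{infinity}.

(3) Apply Theorem \ref{collide} at $(0,q^l)$. Throughout the class of $w_A$ the subwords $w|^{B_a}$ have row or column shape, so the moves (b) are trivial. The moves (a) link exactly the permutations with the same $P$. At $(z^k,0)$, exchange the roles of (a) and (b).

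(4) By Schur--Sergeev and Howe duality \cite[Ch.~3 and 5]{CW}, the $\g_a$-isotypic component of shape $\lambda$ in $M_{k,l}$ is the $\lambda$-component for the right action of $\Gamma_{B_1\cup\dots\cup B_a}$. Similarly, $\g'_i$ corresponds to the left action of $\Gamma_{I_1\cup\dots\cup I_i}$. Now apply Proposition \ref{shape}. \qed

\section{Cherednik algebras and Calogero--Moser cells}

\subsection{}
The inclusion $Z_0\subseteq Z$ gives a finite map $\operatorname{Spec}Z\to\C^N/W\times\C^N/\Sy_N$, whose sheets over $\Ch$ are the $\chi_w$. Bonnaf\'e and Rouquier \cite{BR} describe Calogero--Moser cells by collisions of such sheets along paths. With the choice of paths in \cite{BGW}, two permutations are in the same \emph{right}, \emph{left} or \emph{two-sided cell} if their sheets meet at $(0,q)$, $(z,0)$ or $(0,0)$ respectively, where $(z,q)\in\Ch$. We take this as the definition in the queer case. There $\HH$ is the tensor product of $\mathrm{Cl}_N$ with the rational double affine Hecke algebra of the spin symmetric group \cite{Wa}.

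\begin{theorem}
The Calogero--Moser cells of the spin symmetric group do not depend on $(z,q)\in\Ch$. In terms of Sagan--Worley insertion, the right cells are the fibres of $P$, the left cells are the fibres of $Q$, and the two-sided cells are the fibres of the shape.
\end{theorem}
\begin{proof}
Apply Theorem \ref{collide} at the three points. At $(0,0)$, any $w$ and $w'$ of equal shape are linked through the permutation with tableaux $(P(w),Q(w'))$.
\end{proof}

\subsection{}
In contrast with $\Sy_N$, inversion does not exchange left and right cells. For $N=3$ the right cells are $\{123,213,231,321\}$ and $\{132,312\}$, while all six left cells are singletons.

\end{document}
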